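\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbf B}
\newcommand{\HH}{\mathbf H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{An optimal sphere theorem and a topological classification\\ for pinched Legendrian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed Legendrian submanifolds $M^n$ of $\Sp^{2n+1}$, $n\ge4$, with no hypothesis on the fundamental group. We find the optimal bound on $|\BB|^2$ in terms of $|\HH|$ which forces $M$ to be homeomorphic to a sphere, and we identify the exceptions at equality as Calabi products. We also remove the assumption $b_1=0$ from the pinching theorem of Cui and Sun and enlarge their pinching function for $n\ge8$. Under this pinching $\pi_1(M)$ is free, and an orientable $M$ is homeomorphic to a connected sum of $b_1$ copies of $\Sp^1\times\Sp^{n-1}$. For $n\ge5$ every such connected sum occurs. For $n\ge7$ the bound is optimal at large $|\HH|$ up to the additive constant $24/n$, even for simply connected $M$.

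\medskip\noindent
\emph{Keywords:} Legendrian submanifolds, sphere theorem, Calabi product, Weitzenb\"ock formula.\\
\emph{MSC 2020:} 53C40, 53C42, 53C20.
\end{abstract}

\section{Introduction}

Consider a Legendrian immersion $\phi:M^n\to\Sp^{2n+1}\subset\mathbb C^{n+1}$ with second fundamental form $\BB$ and mean curvature vector $\HH=\operatorname{tr}\BB$. Its cubic form $\sigma(X,Y,Z)=\ip{\BB(X,Y),JZ}$ is totally symmetric. Throughout, $M$ is closed and connected, $S=|\BB|^2$ and $h=|\HH|$.

The function
\[
\delta_n(h)=\frac{(n-1)(n+2)}n+\frac{n^2+3n-2}{2n^2}h^2-\frac{(n-1)(n-2)}{2n^2}h\sqrt{h^2+4n}
\]
comes from the rigidity theorem of Luo--Sun \cite{LuoSun} for contact stationary immersions; see \cite{LSY} for the minimal case. Cui--Sun \cite{CS} proved that a simply connected $M$ with $n\ge5$ and $S\le\delta_n(h)$ is homeomorphic to $\Sp^n$. They deduced this from a stronger theorem, in which $n\ge4$, $b_1(M)=0$ and $S<F_n(h)$. Here
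\begin{gather*}
F_4=\tfrac92+\tfrac{21}{32}h^2-\tfrac3{32}h\sqrt{h^2+32},\qquad
F_5=\tfrac{63}{10}+\tfrac9{16}h^2-\tfrac3{80}h\sqrt{h^2+48},\\
F_6=\min\bigl\{8+\tfrac12h^2,\ \tfrac{216}{25}+\tfrac{66}{125}h^2-\tfrac9{125}h\sqrt{h^2+60}\bigr\}.
\end{gather*}
For $n\ge7$, $F_n=(3h^2+12(n-2))/n$ if $h\ge\sqrt2(n-2)$, and otherwise
\[
F_n=\tfrac{3(n^2-4)}{2n}+\tfrac{3(n+2)}{8n}h^2-\tfrac{3(n-6)}{8(n-2)}h\sqrt{\tfrac{n-4}nh^2+\tfrac{8(n-2)^2}n}.
\]

Our results use two new functions. For $p\in\{1,2\}$ put $q=n-p$, let $\lambda>0$ solve $(q+1)\lambda-p/\lambda=h$, and define
\begin{equation}\label{eq:D}
D_{n,p}(h)=\begin{cases}
\dfrac3{p+2}\Bigl(\lambda-\dfrac p\lambda\Bigr)^2+3q\lambda^2,&0\le h\le q\sqrt p,\\[8pt]
\dfrac{3h^2+6pq}{q+2},&h\ge q\sqrt p.
\end{cases}
\end{equation}
The first branch of $D_{n,1}$ is $\delta_n$. The first branch of $D_{n,2}$ is
\[
\frac{3(n^2-4)}{2(n-1)}+\frac{3(n^2+2n-6)}{8(n-1)^2}h^2-\frac{3(n-2)(n-4)}{8(n-1)^2}h\sqrt{h^2+8(n-1)}.
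\]
Set $\Gamma_n=D_{n,2}$ for $n\ge8$ and $\Gamma_n=F_n$ for $4\le n\le7$.

\begin{theorem}\label{thm:class}
Let $n\ge4$ and suppose that $|\BB|^2<\Gamma_n(|\HH|)$ on $M$. Then $\pi_1(M)$ is free and $\pi_j(M)=0$ for $2\le j\le n/2$. If $b_1(M)=0$, then $M$ is homeomorphic to $\Sp^n$. More generally, if $M$ is orientable, then it is homeomorphic to the connected sum of $b_1(M)$ copies of $\Sp^1\times\Sp^{n-1}$.
\end{theorem}

For $n\ge8$ we have $\Gamma_n>F_n$ on $[0,\sqrt2(n-2))$, and the two functions agree afterwards (Lemma~\ref{lem:compare}). Theorem~\ref{thm:class} therefore contains both theorems of \cite{CS}.

Next we determine the exact pinching which singles out the sphere. Given $\lambda>0$ and a Legendrian immersion $\psi:N^{n-1}\to\Sp^{2n-1}$, the Calabi product of $\psi$ and a point is
\begin{equation}\label{eq:calabi}
\R\times N\ni(t,x)\longmapsto\frac1{\sqrt{1+\lambda^2}}\bigl(\lambda e^{-it/\lambda},\,e^{i\lambda t}\psi(x)\bigr).
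\end{equation}
We call a cubic form \emph{pure trace} if its trace-free part vanishes.

\begin{theorem}\label{thm:optimal}
Let $n\ge4$ and suppose that $|\BB|^2\le D_{n,1}(|\HH|)$ on $M$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is homeomorphic to $\Sp^n$.
\item[(ii)] Equality holds everywhere, and the lift of $\phi$ to the universal cover is unitarily congruent to \eqref{eq:calabi} with $N$ closed. Either $n^{-1/2}\le\lambda<1$ and $\psi$ is totally geodesic, or $\lambda=1$ and the cubic form of $\psi$ is pure trace.
\end{enumerate}
\end{theorem}

The closed immersions with pure trace cubic form project to the totally geodesic and Whitney spheres of complex projective space; see \cite{LW} and its references. By Theorem~\ref{thm:optimal}, strict inequality at a single point forces a sphere. This statement fails if $D_{n,1}$ is continuously increased near any value of $h$ (Theorem~\ref{thm:ex}(a)). In particular $\delta_n$ is the correct threshold only for $h\le n-1$. For linear pinching we also obtain the smooth type, using the classification of manifolds with positive isotropic curvature.

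\begin{cor}\label{cor:smooth}
Let $n\ge4$ and suppose that
\[
|\BB|^2\le\frac{3|\HH|^2+6(n-1)}{n+1}
\]
on $M$. Then $M$ is diffeomorphic to $\Sp^n$, or alternative \textup{(ii)} holds with $\lambda=1$. Neither the coefficient of $|\HH|^2$ nor the constant term can be increased.
\end{cor}

Earlier sphere theorems under linear pinching are due to Li--Wang \cite{LW} and Sun--Sun \cite{SS}.

For $n\ge5$, every connected sum in Theorem~\ref{thm:class} occurs. For $n\ge7$ and large $h$ we have $\Gamma_n=\frac3nh^2+12-\frac{24}n$, while $\Sp^2\times\Sp^{n-2}$ has Legendrian immersions with $S<\frac3nh^2+12+\varepsilon$ for every $\varepsilon>0$. We do not determine the best function in Theorem~\ref{thm:class}. We also leave open whether ``homeomorphic'' can be replaced by ``diffeomorphic'' in the two theorems in all dimensions.

The proofs build on the phase-rotated Lawson--Simons fields of \cite{LawsonSimons,CS}, and on the paired flows and the block decomposition of $\sigma$ in \cite{CS}. When $b_1\neq0$ the fields are defined on a finite cyclic cover. We show that they kill cohomology with arbitrary local coefficients, which replaces the systolic inequality used in \cite{CS}. For $n\ge8$ we use them only in degrees at least three. Degree two is handled by the heat flow of two-forms on the universal cover, a tool of Elworthy--Rosenberg \cite{ER,ELR}, together with an integrality argument.

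The topological input is in Section~\ref{sec:top}, the estimates and the proofs of the theorems are in Section~\ref{sec:sphere}, and the examples are in Section~\ref{sec:ex}.

\section{A criterion for a free fundamental group}\label{sec:top}

In this section $M^n$ is any closed connected Riemannian manifold. Our sign convention makes $R_{ijij}$ a sectional curvature. For a vector field $X$ with flow $\varphi^X_t$ and a unit simple $p$-vector $\xi$, put
\[
Q_\xi(X)=\frac{\dd^2}{\dd t^2}\Big|_{t=0}\|\varphi^X_{t*}\xi\|.
\]
We say that $M$ has property $(C_p)$ if there are smooth fields $X_1,\dots,X_m$ with $\sum_jQ_\xi(X_j)<0$ for all such $\xi$. Let $\W$ be the curvature term in the Weitzenb\"ock formula $\Delta=\nabla^*\nabla+\W$ on two-forms.

\begin{lem}\label{lem:contract}
If $M$ has property $(C_p)$, then $H_p(M;L)=H^p(M;L)=0$ for every local coefficient system $L$.
\end{lem}

\begin{proof}
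Let $K^j$ be the $j$-skeleton of a smooth triangulation. We start as in \cite[Proposition~2.1]{CS}. By Taylor's formula and compactness, there are $t>0$ and $\theta<1$ such that the average of the $2m$ numbers $\|\varphi^{X_j}_{\pm t*}\xi\|$ is at most $\theta$ for every $\xi$. Hence, for any diffeomorphic image of $K^p$, one of these $2m$ maps multiplies the $p$-volume by at most $\theta$. By iteration, the inclusion $\iota:K^p\to M$ is homotopic to Lipschitz maps whose images have arbitrarily small $p$-volume.

Now apply the Federer--Fleming projections \cite{FF}. In a simplex of dimension greater than $p$, radial projection to the boundary from a point $y$ near the barycentre has derivative at most $C/|x-y|$ at $x$. Since $|x-y|^{-p}$ is integrable in $y$, some $y$ outside the image gives a projection which increases its $p$-volume by at most a fixed factor. Doing this in dimensions $n,\dots,p+1$ produces a map into $K^p$ whose image is too small to cover any open $p$-simplex. After one more projection, $\iota$ is homotopic to a map into $K^{p-1}$.

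Thus $\iota$ induces zero on $H_p$ and $H^p$ with any local coefficients. But it is surjective on the former and injective on the latter.
\end{proof}

\begin{lem}\label{lem:heat}
Let $G=\pi_1(M)$. If $\W$ is positive definite everywhere, then $H^2(M;\Z G)=0$.
\end{lem}

\begin{proof}
Lift the triangulation to the universal cover $\widetilde M$. Since $H^2(M;\Z G)=H^2_c(\widetilde M;\Z)$, we must show that a finitely supported integral $2$-cocycle $f$ has a finitely supported integral primitive.

We first find a summable real primitive. By the de Rham theorem with compact supports, there is a smooth compactly supported closed two-form $\omega$ whose integrals over the triangles differ from $f$ by the coboundary of a finitely supported real cochain. Let $\W\ge c>0$. Semigroup domination \cite{HSU} gives
\[
|e^{-t\Delta}\omega|\le e^{-ct}e^{-t\Delta_0}|\omega|,
\]
where $\Delta_0$ is the nonnegative scalar Laplacian. So $\zeta=\int_0^\infty e^{-t\Delta}\omega\,\dd t$ lies in $L^1\cap L^2$ and solves $\Delta\zeta=\omega$. As $\widetilde M$ is complete, $\dd$ commutes with the semigroup. Hence $\dd\zeta=0$ and $\omega=\dd\dd^*\zeta$.

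Away from the support of $\omega$ we have $\Delta\zeta=0$. There interior estimates bound $|\dd^*\zeta|$ on an edge by the $L^1$ norm of $\zeta$ on the unit neighbourhood of that edge. The constant is uniform because $M$ is compact. Therefore the integrals of $\dd^*\zeta$ over the edges are summable. By Stokes' theorem, $f=\delta g$ for a real $1$-cochain $g$ with $\sum_e|g(e)|<\infty$.

Every closed edge path $z$ bounds an integral chain, so $g(z)\in\Z$. Choose a finite set $E$ of edges with $\sum_{e\notin E}|g(e)|<1$. Then $g(z)=0$ for every simple closed path avoiding $E$. Take a maximal forest in the graph of edges outside $E$, and extend it to a spanning tree $T$ of the $1$-skeleton. Choose a $0$-cochain $u$ with $\delta u=g$ on $T$. On an edge $e\notin T$, the value of $g-\delta u$ is the value of $g$ on the simple loop in $T\cup e$. This is an integer. If $e\notin E$, the loop avoids $E$ and the value is zero. So $g-\delta u$ is an integral primitive of $f$ supported in $E$.
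\end{proof}

\begin{prop}\label{prop:free}
Let $n\ge4$, and let $\widehat M\to M$ be a finite connected cover whose fundamental group contains every torsion element of $\pi_1(M)$. Assume that $\widehat M$ has property $(C_p)$ for $3\le p\le n/2$. Assume also that either $\widehat M$ has property $(C_2)$, or $n\ge6$ and $\W>0$. Then $\pi_1(M)$ is free and $\pi_j(M)=0$ for $2\le j\le n/2$.
\end{prop}

\begin{proof}
Put $G=\pi_1(\widehat M)$. We claim that $H^2(\widehat M;L)=0$ for every $\Z G$-module $L$. Under $(C_2)$ this is Lemma~\ref{lem:contract}. In the other case, write $0\to L'\to F\to L\to0$ with $F$ free. Cohomology of a finite complex commutes with direct sums, so $H^2(\widehat M;F)=0$ by Lemma~\ref{lem:heat}. Also $H^3(\widehat M;L')=0$ by Lemma~\ref{lem:contract}. The long exact sequence gives the claim.

Consider Hopf's exact sequence
\[
0\to H^2(G;L)\to H^2(\widehat M;L)\to\operatorname{Hom}_G(\pi_2(\widehat M),L)\to H^3(G;L).
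\]
It shows that $G$ has cohomological dimension at most one. Then $H^3(G;L)=0$, and the choice $L=\pi_2(\widehat M)$ gives $\pi_2(M)=0$.

Stallings \cite{St} proved that a finitely generated group is free if it has cohomological dimension at most one, or if it is torsion free and has a free subgroup of finite index. So $G$ is free. Hence $\pi_1(M)$ is torsion free, and it is free too. Finally, $H_p(\widetilde M;\Z)=H_p(\widehat M;\Z G)=0$ for $3\le p\le n/2$, and the Hurewicz theorem gives the remaining homotopy groups.
\end{proof}

\section{Sphere theorems and classification}\label{sec:sphere}

\subsection{The Lagrangian angle and the rotated fields}

Let $\mu=\operatorname{tr}\sigma$, so that $|\mu|=h$ and $|\sigma|^2=S$. The Codazzi equation says that $\nabla\sigma$ is totally symmetric, and the Gauss equation is
\[
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\sum_m(\sigma_{ikm}\sigma_{jlm}-\sigma_{ilm}\sigma_{jkm}).
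\]
For an orthonormal tangent frame, the matrix $(\phi,e_1,\dots,e_n)$ is unitary. Its determinant $e^{i\vartheta}$ defines $\vartheta:M\to\R/\pi\Z$, and differentiation gives $\dd\vartheta=\mu$. If $\pi_1(M)$ is finite, then $\vartheta$ has a real lift, and the sign of $e^{-i\vartheta}\det(\phi,e_1,\dots,e_n)$ orients $M$.

Let $P$ be a tangent $p$-plane and $q=n-p$. From now on $i,j$ refer to $P$, while $\alpha,\beta$ refer to $P^\perp$ and $l,m$ are unrestricted. For a one-form $v$ put
\[
\K(P)=\sum_{i,\alpha}R_{i\alpha i\alpha},\qquad
\Lambda^v(P)=-\K(P)+\sum_{i,\alpha,l}(\sigma_{i\alpha l}-v_i\delta_{\alpha l})^2.
\]
We quote the following from \cite[Lemmas~3.1--3.4]{CS}, where $\Lambda^v$ is written $\mathcal L^v_p-pq$. All three statements are local.

\begin{lem}[Cui--Sun]\label{lem:CS}
\textup{(a)} Let $a_1,\dots,a_{2n+2}$ be a real orthonormal basis of $\mathbb C^{n+1}$, let $\eta$ be a smooth real function, and let $X_k=(e^{i\eta}a_k)^\top$. If $\xi$ represents $P$, then $\sum_kQ_\xi(X_k)=\Lambda^{\dd\eta}(P)$.

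\textup{(b)} Let $n\ge4$, $2\le p\le n/2$ and $t_p=\min\{\frac{q-p+2}{2(n+2)},\frac1q\}$. Every symmetric cubic tensor with $S\le F_n(h)$ satisfies $\Lambda^{t_p\mu}(P)\le0$, strictly if $S<F_n(h)$.

\textup{(c)} $\delta_n<F_n$ for $n\ge5$.
\end{lem}

\subsection{The curvature estimates}

Assume $n\ge4$ and $d:=q-p\ge0$. Put $w=\mu/(n+2)$, with components $w_P\in P$ and $w_\perp\in P^\perp$. Let $\mathring\sigma$ be the trace-free part of $\sigma$, and set
\[
s^2=\frac{|\mathring\sigma|^2}{3(n+2)}=\frac S{3(n+2)}-|w|^2 .
\]
Define $U\in P$ and $V\in P^\perp$ by
\[
\sigma_{i\alpha\beta}=(w_i+U_i)\delta_{\alpha\beta}+\rho_{i\alpha\beta},\qquad
\sigma_{ij\alpha}=(w_\alpha+V_\alpha)\delta_{ij}+\rho_{ij\alpha},
\]
where $\rho$ is trace free in $\alpha\beta$ and in $ij$, respectively. The restrictions $\sigma|_P$ and $\sigma|_{P^\perp}$ then have traces $(p+2)w_P-qU$ and $(q+2)w_\perp-pV$. Write
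\[
\rho^2=\rho^2(P)=\sum\rho_{i\alpha\beta}^2+\sum\rho_{ij\alpha}^2,\qquad
u_P^2=\frac{q|U|^2}{p+2},\qquad u_\perp^2=\frac{p|V|^2}{q+2}.
\]
A pure trace cubic form on $\R^k$ with trace $x$ has squared norm $3|x|^2/(k+2)$, and each mixed block is counted three times in $|\mathring\sigma|^2$. Hence
\begin{equation}\label{eq:norm}
s^2\ge u_P^2+u_\perp^2+\frac{\rho^2}{n+2},
\end{equation}
with equality exactly when $\sigma|_P$ and $\sigma|_{P^\perp}$ are pure trace. The Gauss equation gives
\begin{equation}\label{eq:K}
\begin{split}
pq-\K(P)=\rho^2&+(p+2)(q+1)u_P^2+dq\ip{U,w_P}-q(p+1)|w_P|^2\\
&+(p+1)(q+2)u_\perp^2-dp\ip{V,w_\perp}-p(q+1)|w_\perp|^2.
\end{split}
\end{equation}
For $0<\tau\le1$ put
\[
A_\tau=(p+2)(q+1)+\frac{dq\tau}2,\qquad C_\tau=\frac{d(p+2)}{2\tau}-q(p+1),\qquad \Phi_\tau=A_\tau s^2+C_\tau|w|^2.
\]
When $w=0$ we also allow $\tau=0$. In that case every term with $\tau$ in a denominator is omitted.

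\begin{lem}\label{lem:cubic}
Let $p\in\{1,2\}$. For every such $\tau$,
\begin{equation}\label{eq:main}
pq-\K(P)+\Bigl(\frac{A_\tau}{n+2}-1\Bigr)\rho^2\le\Phi_\tau .
\end{equation}
Moreover, there is a choice $\tau=\tau(h)$, equal to $1$ exactly when $h\ge q\sqrt p$, for which
\begin{equation}\label{eq:Phi}
\Phi_\tau=pq-\frac{A_\tau}{3(n+2)}\bigl(D_{n,p}(h)-S\bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:K},
\begin{equation}\label{eq:sos}
A_\tau(u_P^2+u_\perp^2)+C_\tau|w|^2-\bigl(pq-\K(P)-\rho^2\bigr)
=\frac{d\,|\tau qU-(p+2)w_P|^2}{2\tau(p+2)}+d\,Z,
\end{equation}
where
\[
Z=\frac{p(2+q\tau)}{2(q+2)}|V|^2+p\ip{V,w_\perp}+\Bigl(\frac{p+2}{2\tau}-1\Bigr)|w_\perp|^2.
\]
For $\tau=1$ we have $Z=\frac p2|V+w_\perp|^2$. For $0<\tau<1$ the form $Z$ is positive definite, because
\[
(2+q\tau)\Bigl(\frac{p+2}\tau-2\Bigr)-p(q+2)=2(1-\tau)\Bigl(\frac{p+2}\tau+q\Bigr)>0.
\]
For $\tau=0$ and $w=0$ it equals $u_\perp^2$. Together with \eqref{eq:norm}, this proves \eqref{eq:main}.

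Since $A_1=\frac12(n+2)(q+2)$ and $C_1=-\frac12p(n+2)$, we have
\begin{equation}\label{eq:Phi1}
\Phi_1=\frac{q+2}6S-\frac{h^2}2.
\end{equation}
This is \eqref{eq:Phi} for $h\ge q\sqrt p$.

Let $h<q\sqrt p$, so that $\lambda<\sqrt p$ in \eqref{eq:D}. Fix a unit vector $e\in P$. Consider the \emph{model tensor} whose restriction to $P$ is pure trace with trace $(\lambda-p/\lambda)e$, whose components $\sigma_{i\alpha\beta}$ equal $\lambda\ip{e,e_i}\delta_{\alpha\beta}$, and whose other two blocks vanish. It has $\mu=he$, $S=D_{n,p}(h)$ and $\K(P)=0$. It also has
\[
qU=(p+2)w+(p/\lambda-\lambda)e,
\]
so $\tau qU=(p+2)w$ for a unique $\tau\in[0,1)$, which vanishes only if $h=0$. For this $\tau$ the right side of \eqref{eq:sos} vanishes and \eqref{eq:norm} is an equality. Thus $\Phi_\tau=pq$ for the model. For fixed $h$, the quantity $\Phi_\tau$ is affine in $S$ with slope $A_\tau/(3(n+2))$, and \eqref{eq:Phi} follows.
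\end{proof}

\begin{lem}\label{lem:ricci}
If $S\le D_{n,1}(h)$, then $\operatorname{Ric}\ge0$. If moreover $\operatorname{Ric}(e_1,e_1)=0$ for a unit vector $e_1$, then $S=D_{n,1}(h)$ and
\begin{equation}\label{eq:equality}
\sigma_{111}=y-1/y,\qquad\sigma_{11\alpha}=0,\qquad\sigma_{1\alpha\beta}=y\,\delta_{\alpha\beta},\qquad n^{-1/2}\le|y|\le1 .
\end{equation}
In this case the restriction of $\sigma$ to $e_1^\perp$ is pure trace, and it vanishes if $|y|<1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cubic} to $P=\R e_1$ with $\tau=\tau(h)$. Here $\K(P)=\operatorname{Ric}(e_1,e_1)$, $d>0$ and $A_\tau\ge3n>n+2$. This gives $\operatorname{Ric}\ge0$.

If $\K(P)=0$, then $S=D_{n,1}(h)$, $\rho=0$, equality holds in \eqref{eq:norm}, and both terms on the right of \eqref{eq:sos} vanish. In particular $V+w_\perp=0$, that is, $\sigma_{11\alpha}=0$. With $y=w_1+U_1$, the equation $\K(P)=0$ reads $1+y\sigma_{111}-y^2=0$.

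If $\tau=1$, then $\sigma_{111}=3w_1-qU_1=0$, so $|y|=1$. If $\tau<1$, then $V=w_\perp=0$, so $\sigma|_{P^\perp}=0$. For $h>0$, the relation $\tau qU=3w_P$ identifies $\sigma$ with the model tensor for $e=\pm e_1$. For $h=0$, the trace gives $ny^2=1$. In both cases $|y|=\lambda\in[n^{-1/2},1)$.
\end{proof}

For an orthonormal four-frame let $\mathcal I=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}$ be the isotropic curvature. The bounds in (b) below are those of Sun--Sun \cite{SS}. We include a derivation of the form we need.

\begin{lem}\label{lem:W}
\textup{(a)} If $S<D_{n,2}(h)$, then $\W>0$.

\textup{(b)} If $n=4$ and $S<6+\frac34h^2$, or if $n\ge5$ and $S<6+\frac9{3n+2}h^2$, then $\mathcal I>0$.
\end{lem}

\begin{proof}
Write a two-form as $\omega=\sum_ac_a\,e_{2a-1}\wedge e_{2a}$, and let $P_a=\operatorname{span}\{e_{2a-1},e_{2a}\}$. With $R_{ab}=R_{2a-1,2a,2b-1,2b}$,
\[
\ip{\W\omega,\omega}=\sum_ac_a^2\K(P_a)-2\sum_{a\ne b}c_ac_bR_{ab}.
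\]
By the Gauss equation, $R_{ab}$ is the sum over $m$ of the determinants of the $P_a\times P_b$ blocks of the matrices $\sigma_m=\sigma(e_m,\cdot,\cdot)$. The terms with $e_m\in P_a$ add up to an entry of the commutator $[\sigma_{2b-1}|_{P_a},\sigma_{2b}|_{P_a}]$. So their sum is unchanged when these two matrices are replaced by their trace-free parts. The same holds with $a$ and $b$ exchanged. Since $2|\det B|\le|B|^2$ for a $2\times2$ matrix, we get $2|R_{ab}|\le N_{ab}=N_{ba}$, where
\[
N_{ab}=\sum_{e_\alpha\in P_b}|(\sigma_\alpha|_{P_a})^\circ|^2+\sum_{e_i\in P_a}|(\sigma_i|_{P_b})^\circ|^2
+\sum_{e_i\in P_a,\ e_\alpha\in P_b,\ e_m\perp P_a\oplus P_b}\sigma_{i\alpha m}^2
\]
and ${}^\circ$ denotes the trace-free part. Summed over $b\ne a$, the first term is at most $\sum\rho_{ij\alpha}^2$ and the other two together are at most $\sum\rho_{i\alpha\beta}^2$, both taken for $P=P_a$. Therefore
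\[
\ip{\W\omega,\omega}\ge\sum_ac_a^2\bigl(\K(P_a)-\rho^2(P_a)\bigr).
\]
For $p=2$ we have $A_\tau\ge4(n-1)\ge2(n+2)$. So \eqref{eq:main} gives $\K-\rho^2\ge2(n-2)-\Phi_\tau$, and (a) follows from \eqref{eq:Phi}.

For $n=4$ the same estimates and \eqref{eq:Phi1} give
\begin{equation}\label{eq:four}
\mathcal I\ge\K(P_1)-\rho^2(P_1)\ge4-\tfrac23S+\tfrac12h^2 .
\end{equation}

Let $n\ge5$, let $E$ be the span of the frame, and let $T=\sigma|_E$. Split $\mu|_E=x+y$ and $\mu|_{E^\perp}=4z+z'$, where the first summands are the traces over $E$ and the second are the traces over $E^\perp$. For $e_m\perp E$ write $\sigma_m|_E=z_m\operatorname{id}+T_m$. The index $m$ contributes at least $4z_m^2-|T_m|^2$ to $\mathcal I$. Applying \eqref{eq:four} to $T$, we obtain
\[
\tfrac32(4-\mathcal I)\le|T|^2-\tfrac34|x|^2+\tfrac32\sum_m|T_m|^2-6|z|^2.
\]
On the other hand,
\[
S\ge|T|^2+3\sum_m|T_m|^2+12|z|^2+\tfrac3{n-4}|y|^2+\tfrac3{n-2}|z'|^2.
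\]
Subtraction and Cauchy--Schwarz give
\[
S-6+\tfrac32\mathcal I\ge\tfrac3n|x+y|^2+\tfrac9{3n+2}|4z+z'|^2\ge\tfrac9{3n+2}h^2.\qedhere
\]
\end{proof}

\subsection{The higher degrees}

\begin{lem}\label{lem:higher}
Let $n\ge8$ and $3\le p\le n/2$. If $S<D_{n,2}(h)$, then $\Lambda^w(P)<0$ for every $p$-plane $P$.
\end{lem}

\begin{proof}
We have $\Lambda^w=-\K+\rho^2+q|U|^2+p|V+w_\perp|^2$. Substitute \eqref{eq:K}, and use \eqref{eq:norm} and $(p+2)(q+2)\ge2(n+2)$. This gives
\begin{equation}\label{eq:higher}
1+\frac{\Lambda^w}{pq}\le cs^2+b_Pu_P|w_P|-\Bigl(1+\frac1p\Bigr)|w_P|^2+b_\perp u_\perp|w_\perp|-|w_\perp|^2,
\end{equation}
where
\[
c=1+\frac{2(n+2)}{pq},\qquad b_P^2=\frac{d^2(p+2)}{p^2q},\qquad b_\perp^2=\frac{(d-2)^2(q+2)}{pq^2}.
\]
We claim that
\begin{equation}\label{eq:coeff}
c\le\frac{2(n-1)}{n-2},\qquad\frac{b_P^2}{n-4}\le\frac{n-6}{2(n-2)}+\frac1p,\qquad
b_\perp^2\le\frac{(n-4)(n-6)}{2(n-2)}=\frac{n-8}2+\frac4{n-2}.
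\end{equation}
The first inequality follows from $pq\ge3(n-3)$ and $(n-1)(n-8)\ge0$. For the second, $d\le n-6$ and $d/q\le(n-4)/(n-2)$ give
\[
\frac{b_P^2}{n-4}\le\frac{n-6}{n-2}\Bigl(\frac1p+\frac2{p^2}\Bigr).
\]
For the third, if $d\ge2$, then $(d-2)(q+2)\le q^2$, so $b_\perp^2\le(d-2)/p\le(n-8)/3$. If $d\le1$, then $p,q\ge4$ and $b_\perp^2\le3/8$, while the right side exceeds $1/2$.

Let $\tau=\tau(h)$ be given by Lemma~\ref{lem:cubic} in degree two. By \eqref{eq:Phi}, our hypothesis says that
\begin{equation}\label{eq:hyp}
\Bigl(\frac{2(n-1)}{n-2}+\frac{(n-4)\tau}4\Bigr)s^2+\Bigl(\frac{n-4}{(n-2)\tau}-\frac32\Bigr)|w|^2<1 .
\end{equation}
If $h=0$, the bound on $c$ finishes the proof. Otherwise, apply
\[
bu|w|\le\frac{(n-4)\tau}4u^2+\frac{b^2}{(n-4)\tau}|w|^2
\]
to both mixed terms of \eqref{eq:higher}. Since $0<\tau\le1$, \eqref{eq:coeff} yields
\[
\frac1\tau\Bigl(\frac{n-4}{n-2}-\frac{b_P^2}{n-4}\Bigr)\ge\frac12-\frac1p,\qquad
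\frac1\tau\Bigl(\frac{n-4}{n-2}-\frac{b_\perp^2}{n-4}\Bigr)\ge\frac12 .
\]
So the right side of \eqref{eq:higher} is at most the left side of \eqref{eq:hyp}.
\end{proof}

\begin{lem}\label{lem:compare}
For $n\ge4$,
\[
\frac{3h^2+6(n-1)}{n+1}\le D_{n,1}(h)\le\delta_n(h),
\]
and the first inequality is strict exactly when $h<n-1$. For $n\ge8$ we have $D_{n,2}\ge F_n$, strictly exactly when $h<\sqrt2(n-2)$.
\end{lem}

\begin{proof}
With $h=n\lambda-1/\lambda$ we have $\delta_n(h)=(\lambda-1/\lambda)^2+3(n-1)\lambda^2$ for all $h\ge0$. Hence
\[
\delta_n(h)-\frac{3h^2+6(n-1)}{n+1}=\frac{n-2}{n+1}\Bigl(\lambda-\frac1\lambda\Bigr)^2,
\]
which proves the first assertion.

For $h\ge\sqrt2(n-2)$, the functions $D_{n,2}$ and $F_n$ coincide by definition. For smaller $h$, take the model tensor with $p=2$, and note that $t_2=1/q$. The model has $S=D_{n,2}(h)$ and $\Lambda^{\mu/q}(P)=(\lambda-2/\lambda)^2/q>0$. By Lemma~\ref{lem:CS}(b), $S>F_n(h)$.
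\end{proof}

\subsection{Proofs of the main results}

We use three known classification theorems.
\begin{itemize}
\item A closed orientable smooth $n$-manifold, $n\ge5$, with free fundamental group of rank $k$ and $\pi_j=0$ for $2\le j\le n/2$ is homeomorphic to the connected sum of $k$ copies of $\Sp^1\times\Sp^{n-1}$ \cite[Theorem~1.3]{GS}. For $k=0$ this is Smale's theorem.
\item A closed orientable four-manifold with positive isotropic curvature and torsion-free fundamental group is diffeomorphic to $\Sp^4$ or to a connected sum of copies of $\Sp^1\times\Sp^3$ \cite{Ha,CZ}.
\item A closed simply connected $n$-manifold with positive isotropic curvature is diffeomorphic to $\Sp^n$. This is contained in \cite{Br} for $n\ge12$, and in the preprint \cite[Theorem~1.1]{BT} for all $n\ge4$. We use it only for Corollary~\ref{cor:smooth}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
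Choose an integer $k\ge1$ such that $k/(n+2)$ and all the numbers $kt_p$ are even integers. The map $\vartheta$ induces a homomorphism $\pi_1(M)\to\Z$. Let $\widehat M$ be the cover corresponding to the kernel of its reduction modulo $k$. This kernel contains all torsion elements. On $\widehat M$ the angle lifts to $\R/k\pi\Z$. So the fields $(e^{it\vartheta}a_j)^\top$ are globally defined on $\widehat M$ for $t=t_p$ and for $t=1/(n+2)$.

If $n\le7$, Lemma~\ref{lem:CS} shows that $\widehat M$ has property $(C_p)$ for $2\le p\le n/2$. If $n\ge8$, Lemmas~\ref{lem:CS}(a) and~\ref{lem:higher} give $(C_p)$ for $3\le p\le n/2$, and Lemma~\ref{lem:W}(a) gives $\W>0$. In both cases Proposition~\ref{prop:free} applies.

The rank of the free group $\pi_1(M)$ is $b_1(M)$. If it is zero, $M$ is simply connected and hence orientable. For $n\ge5$ the first classification theorem completes the proof. For $n=4$ we have $F_4<6+\frac34h^2$, so Lemma~\ref{lem:W}(b) lets us use the second.
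\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Lemma~\ref{lem:ricci}, $\operatorname{Ric}\ge0$.

Suppose first that $\pi_1(M)$ is finite. If $n\ge5$, then $D_{n,1}\le\delta_n<F_n\le\Gamma_n$, and Theorem~\ref{thm:class} gives (i). If $n=4$, then $S\le\delta_4(h)\le\frac92+\frac58h^2$. So the isotropic curvature is positive and the universal cover is diffeomorphic to $\Sp^4$. We saw that $M$ is orientable. An orientation-preserving homeomorphism of $\Sp^4$ has a fixed point, so the deck group is trivial.

Suppose now that $\pi_1(M)$ is infinite. Then the universal cover contains a line, and it splits isometrically as $\R\times N$ by the Cheeger--Gromoll theorem \cite{CG}. The parallel field $e_1=\partial_t$ has $\operatorname{Ric}(e_1,e_1)=0$. Hence $S=D_{n,1}(h)$ and \eqref{eq:equality} hold everywhere, with a smooth function $y$. Since $e_1$ is parallel, the Codazzi equation gives
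\[
e_\alpha(y-1/y)=(\nabla_{e_1}\sigma)_{11\alpha}=0,\qquad e_1(y)=(\nabla_{e_\alpha}\sigma)_{11\alpha}=0 .
\]
So $y$ is constant. Reversing $t$ if necessary, we have $y=\lambda\in[n^{-1/2},1]$. For $X$ tangent to $N$, the Gauss formula in $\mathbb C^{n+1}$ becomes
\[
\partial_t^2\phi=i(\lambda-1/\lambda)\partial_t\phi-\phi,\qquad\partial_tX\phi=i\lambda X\phi .
\]
The first equation gives $\phi=e^{-it/\lambda}Z_0+e^{i\lambda t}Z_1$ with $Z_0,Z_1$ defined on $N$. The second shows that $Z_0$ is constant.

The vectors $\phi$ and $\partial_t\phi$ are orthonormal for the Hermitian product. It follows that $Z_0$ and $Z_1$ are Hermitian orthogonal, with $|Z_0|^2=\lambda^2/(1+\lambda^2)$ and $|Z_1|^2=1/(1+\lambda^2)$. Thus $\phi$ has the form \eqref{eq:calabi}, where $\psi=\sqrt{1+\lambda^2}\,Z_1$ is Legendrian in the unit sphere of $Z_0^\perp$. The cubic form of $\psi$ is a constant multiple of $\sigma|_{TN}$, which is described in Lemma~\ref{lem:ricci}. By the Gauss equation, the complete manifold $N$ has sectional curvature at least $1+\lambda^2$, so it is compact.
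\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
By Lemma~\ref{lem:compare}, Theorem~\ref{thm:optimal} applies, and in case (ii) we must have $h\ge n-1$, that is, $\lambda=1$. In case (i), $M$ is simply connected. It has positive isotropic curvature by Lemma~\ref{lem:W}(b), so it is diffeomorphic to $\Sp^n$. The constant term is optimal because of the Calabi products with $\lambda=1$ described in Section~\ref{sec:ex}. The coefficient of $h^2$ is optimal by Theorem~\ref{thm:ex}(b) with $p=1$.
\end{proof}

\section{Sharpness of the pinching conditions}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Let $n\ge4$ and let $f:[0,\infty)\to\R$ be continuous.
\begin{enumerate}
\item[(a)] If $f\ge D_{n,1}$ and $f\not\equiv D_{n,1}$, then $\Sp^1\times\Sp^{n-1}$ has a Legendrian immersion with $S\le f(h)$ everywhere and $S<f(h)$ somewhere.
\item[(b)] Let $p\ge1$ and $q=n-p\ge2$. Suppose that $f(h)-3h^2/(q+2)$ is positive and that its lower limit as $h\to\infty$ exceeds $6p$. Then $\Sp^p\times\Sp^q$ has a Legendrian immersion with $S<f(h)$.
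\item[(c)] If $n\ge5$ and $k\ge1$, the connected sum of $k$ copies of $\Sp^1\times\Sp^{n-1}$ has a Legendrian immersion with $S<\Gamma_n(h)$.
\end{enumerate}
\end{theorem}

We use a construction from Castro--Li--Urbano \cite{CLU}. Let $\gamma=(\cos r\,e^{i\alpha_1},\sin r\,e^{i\alpha_2})$ be a unit-speed Legendrian curve in $\Sp^3$. Equivalently, for some function $\theta$,
\[
r'=\cos\theta,\qquad a:=\alpha_1'=-\tan r\sin\theta,\qquad b:=\alpha_2'=\cot r\sin\theta .
\]
Then $\gamma''=i\kappa\gamma'-\gamma$ with $\kappa=\theta'+a+b$. Where $r'\ne0$, this can be written $\kappa=2b+\tan r\,\dd b/\dd r$.

The map $(\gamma_1x,\gamma_2y)$, with $x\in\Sp^p$ and $y\in\Sp^{q-1}$, is Legendrian. Let $e_0$ be the direction of the curve, and let $e_i$ and $e_\alpha$ be tangent to the two spheres. Up to permutation, the nonzero components of the cubic form are $\sigma_{000}=\kappa$, $\sigma_{0ii}=a$ and $\sigma_{0\alpha\alpha}=b$. Hence
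\begin{equation}\label{eq:join}
S=\kappa^2+3pa^2+3(q-1)b^2,\qquad h=|\kappa+pa+(q-1)b|.
\end{equation}
For $p=0$ we omit the factor $x$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We begin with (b). For $t>0$ define
\begin{equation}\label{eq:tube}
\phi_t(x,u,v)=\frac{\bigl((u\cosh t+i\sinh t)\,x,\ v\bigr)}{\cosh t-iu\sinh t},\qquad x\in\Sp^p,\quad(u,v)\in\Sp^q\subset\R\times\R^q .
\end{equation}
For $p=0$ this is the Whitney sphere. Put $\Theta=\cosh^2t+u^2\sinh^2t$. The induced metric on the factor $\Sp^q$ is $\Theta^{-1}$ times the round metric, and $\gamma_1$ never vanishes. So $\phi_t$ is a Legendrian immersion of the above type. Direct computation gives
\[
\sin^2r=\frac{1-u^2}{\Theta},\qquad\tan r\le\varepsilon:=\frac1{\sinh t},\qquad b=\sinh t\cosh t\,\sin r .
\]
Thus $\kappa=3b$, and \eqref{eq:join} yields
\[
S-\frac{3h^2}{q+2}\le-6pab+3pa^2 .
\]
We have $-ab=\sin^2\theta\le1$, $|a|\le\varepsilon$ and $(q+2)|b|\le h+p\varepsilon$. Therefore
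\[
S-\frac{3h^2}{q+2}\le6p\min\Bigl\{1,\frac{\varepsilon(h+p\varepsilon)}{q+2}\Bigr\}+3p\varepsilon^2 .
\]
As $t\to\infty$, the right side tends to zero uniformly for bounded $h$, and it never exceeds $6p+3p\varepsilon^2$. This proves (b).

For (a), the Calabi product \eqref{eq:calabi} has $\sigma_{111}=\lambda-1/\lambda$, $\sigma_{11\alpha}=0$ and $\sigma_{1\alpha\beta}=\lambda\delta_{\alpha\beta}$. Its remaining block is $\sqrt{1+\lambda^2}$ times the cubic form of $\psi$.

If $\psi$ is totally geodesic and $n^{-1/2}\le\lambda\le1$, then $h=n\lambda-1/\lambda$ and $S=D_{n,1}(h)$. The immersion is periodic in $t$ when $\lambda^2$ is rational. These values of $h$ are dense in $[0,n-1]$.

Now let $\lambda=1$, and let $\psi$ be the Whitney sphere \eqref{eq:tube} with $p=0$ and $q=n-1$. Its cubic form is pure trace, and its function $b$ takes every value in $[0,\sinh t]$. The product is periodic, and
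\[
S=3(n-1)+6(n+1)b^2,\qquad h^2=(n-1)^2+2(n+1)^2b^2 .
\]
So again $S=D_{n,1}(h)$, and every value $h\ge n-1$ is attained for large $t$. One of these examples meets the open set where $f>D_{n,1}$, which proves (a).

For (c), we have $\Gamma_n(h)>\delta_n(h)>\frac{3n-2}{n^2}h^2$. The limit of $\Gamma_n(h)/h^2$ at infinity is $21/40$, $57/125$ or $3/n$, for $n=5$, $n=6$ or $n\ge7$ respectively. Each of these exceeds $(3n-2)/n^2$. So we can fix a small $\epsilon>0$, with $1/\epsilon\in4\Z$, such that
\begin{equation}\label{eq:neck}
\frac{(1-\epsilon)^2+3(n-1)}{(n-\epsilon)^2}\,h^2<\Gamma_n(h)\qquad(h\ge0).
\end{equation}
Fix $r_1>0$ so small that $\tan^2(2r_1)\le\epsilon/2$ and $\Sp^n$ contains $k+1$ disjoint closed balls of radius $2r_1$.

Take $p=0$ and $q=n$, and solve $\kappa=(1-\epsilon)b$, that is,
\[
\theta'=(\tan r-\epsilon\cot r)\sin\theta ,
\]
with initial data $r=r_0<r_1$, $\theta=\pi/2$ and $\alpha_1=\alpha_2=0$. Follow the solution in both directions until $r=2r_1$. By \eqref{eq:join} and \eqref{eq:neck}, the resulting neck satisfies $S<\Gamma_n(h)$.

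Along the solution $r$ is even, $\alpha_1$ and $\alpha_2$ are odd, and $\sin\theta\,\sin^\epsilon r\cos r$ is constant. On the forward half $\theta$ decreases, and
\[
\alpha_1=-\int_\theta^{\pi/2}\frac{\tan^2r\,\dd\theta}{\epsilon-\tan^2r},\qquad
\alpha_2=\int_\theta^{\pi/2}\frac{\dd\theta}{\epsilon-\tan^2r}.
\]
Let $r_0\to0$. By the first integral, $r\to0$ for each fixed $\theta>0$, and $\theta\to0$ on $r_1\le r\le2r_1$. By dominated convergence, $\alpha_1\to0$ and $\alpha_2\to\pi/(2\epsilon)\in2\pi\Z$ on this interval. The differential equations then show that both ends of the neck converge smoothly to the same annulus $(\cos r,\sin r\,y)$, $r_1\le r\le2r_1$, of the real sphere $\Sp^n$.

A neighbourhood of this sphere is contactomorphic to a neighbourhood of the zero section of $J^1\Sp^n$. For small $r_0$, each end is therefore the $1$-jet of a $C^\infty$-small function. Cut this function off inside the annulus. The ends now lie in the real sphere, and $S<\min\Gamma_n$ on the modified region when $r_0$ is small enough.

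Finally, take two copies of the real sphere, remove the $k+1$ balls from each, and join the corresponding boundaries by $SO(n+1)$-translates of the neck. This gives a $\Gamma_n$-pinched Legendrian immersion of the double of $\Sp^n$ with $k+1$ balls removed, which is the required connected sum.
\end{proof}

Part (b) with $p=2$ gives the immersions of $\Sp^2\times\Sp^{n-2}$ mentioned in the introduction. With $p=1$, it shows that even the strict inequality $S<\delta_n(h)$ does not force a sphere. At $h=0$ the remaining gap in Theorem~\ref{thm:class} is a factor of about $4/3$ for $n\ge8$. Indeed, $\Gamma_n(0)=\frac{3(n^2-4)}{2(n-1)}$, while $p=1$, $\theta\equiv\pi/2$ and $\tan^2r=(n-1)/2$ in \eqref{eq:join} give a minimal $\Sp^1\times\Sp^1\times\Sp^{n-2}$ with $S=\frac{2(n^2-3)}{n-1}$.

\end{document}
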